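\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\nf}{\mathrm{nF}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tC}{\widetilde{C}}
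\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the bending parameterization]{A short proof of the bending parameterization of geometrically finite hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dular proved that the non-Fuchsian geometrically finite structures on a hyperbolizable 3-manifold are parameterized by their bending laminations. We give a short proof, which treats all cusps at once and does not assume the convex co-compact case.

An integration by parts on the convex core itself shows that no nontrivial first-order deformation preserves the bending lamination. The bending map is therefore open on each stratum, and the uniqueness theorem of Bonahon and Otal spreads from weighted multicurves to all laminations.
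\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be the interior of a compact oriented hyperbolizable 3-manifold. We write $\partial M$ for the union of the boundary components of genus at least two, and assume that there is at least one. Let $\GF^{\nf}(M)$ be the space of isotopy classes of non-Fuchsian geometrically finite metrics on $M$, with the strong topology. The convex core of such a metric $\sigma$ is bounded by a pleated surface. Its bending measure, completed by a closed leaf of weight $\pi$ for each rank-one cusp, is a measured lamination $\bb(\sigma)$ on $\partial M$. Thurston asked whether $\sigma$ can be recovered from $\bb(\sigma)$, and Dular~\cite{Dul26} recently showed that it can. We give a more direct proof.

\subsection*{Previous results}
Bonahon--Otal~\cite{BO04} and Lecuire~\cite{Lec06} found the image of $\bb$. Bonahon and Otal also showed that a \emph{rational} lamination, that is, a weighted multicurve, has at most one preimage. Lecuire~\cite{Lec08,Lec25} proved that $\bb$ is continuous and proper when its image, denoted $\BL(M)$, is given the tubular topology. What remained was injectivity.

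Dular and Schlenker~\cite{DS24} settled the convex co-compact case. They approximate $\bb$ by homeomorphisms, obtained from Labourie's foliation by surfaces of constant curvature and from~\cite{Sch06}. The fibres are then contractible compact real-analytic spaces, hence points. Dular~\cite{Dul26} deduced the general case in two further steps. Rank-two cusps are reached by hyperbolic Dehn filling. Rank-one cusps are reached by a theorem on boundary fibres of homeomorphisms, applied after identifying the deformation space with part of an augmented Teichm\"uller space.

The work closest to ours is the later paper~\cite{DS26} of Dular and Schlenker. It proves infinitesimal rigidity of convex cores of convex co-compact manifolds, and outlines a second proof of injectivity in that case. The argument starts from an integration by parts on smooth convex domains. It reaches the convex core through Labourie's foliation and uniform estimates on the Hessian of the dual volume.

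\subsection*{Main results}
We prove the main theorem of~\cite{Dul26} in full.

\begin{thmintro}[Dular]\label{thmA}
For every $M$ as above, $\bb\colon\GF^{\nf}(M)\to\BL(M)$ is a homeomorphism.
\end{thmintro}

As in~\cite{Dul26}, surjectivity, continuity and properness are quoted, and we prove injectivity. The tool is the following vanishing theorem. Here $\fg$ is the Lie algebra of Killing fields of $\HH^3$ and $\tC$ is the convex hull of the limit set. Cocycles and automorphic functions are recalled in Section~\ref{sec:cocycles}.

\begin{thmintro}\label{thmB}
Let $\sigma\in\GF^{\nf}(M)$, and let $c$ be the cocycle of a smooth deformation of its holonomy in which parabolic elements stay parabolic. Suppose that there is a $c$-automorphic function $Z\colon\partial\tC\to\fg$, locally of Sobolev class $H^1$, such that
\begin{enumerate}
\item $Z$ is locally constant over a neighborhood of the cusps of the convex core boundary;
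\item for almost every $x$, the image of $d_xZ$ consists of Killing fields preserving the support plane at $x$.
\end{enumerate}
Then $c$ is a coboundary.
\end{thmintro}

\subsection*{Strategy}
To prove Theorem~\ref{thmB}, we extend $dZ$ to a closed 1-form $\beta$ on the convex core $C$ and subtract an exact form $Ds$ to make it symmetric and traceless. For a certain quadratic form $q$ this gives
\[
\int_C|\beta-Ds|^2=\int_C q(\beta,\beta)-2\int_C q(Ds,\beta)+\int_C q(Ds,Ds).
\]
The three integrals on the right are boundary terms. The first two vanish by condition (2), and the third is nonpositive by convexity.

We then show that a first-order deformation with fixed bending lamination always provides such a function $Z$. The point is that the terms of $dZ$ carried by the bending measure cancel. It follows that $\bb$ is locally injective on each stratum, hence open. An open map whose fibres over a dense set have at most one point is injective.

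The use of forms with values in Killing fields goes back to Calabi, Weil and Matsushima--Murakami; see~\cite{HK98}. For compact domains with smooth boundary, our normalization and the sign of the boundary term are counterparts of \cite[Lemmas 1.4 and 1.5]{DS26}, the first of which comes from earlier work of Schlenker. That paper also suggests that a formulation by Lie algebra valued forms may exist. Approximation by smooth domains is the usual way to prove Gaffney's inequality on a convex domain; see~\cite{Mit01}. Our contribution is to run the argument directly on the convex core, cusps included, and to construct the function $Z$ that makes this possible.

No result of \cite{DS24,DS26,Dul26,Sch06} is used. We need neither Dehn filling, nor surfaces of constant curvature, nor the topology of real-analytic spaces, and the proof of injectivity never leaves a single stratum.

\subsection*{Organization}
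Section~\ref{sec:background} states the results we quote. Theorem~\ref{thmB} is proved in Section~\ref{sec:vanishing}, the function $Z$ is built in Section~\ref{sec:fixed}, and Theorem~\ref{thmA} is deduced in Section~\ref{sec:injectivity}.

\section{Background}\label{sec:background}

\subsection{Cocycles and automorphic functions}\label{sec:cocycles}
We identify $\fg$ with $\mathfrak{sl}_2(\C)$. The Killing fields preserving $\HH^2\subset\HH^3$ form $\fh=\mathfrak{sl}_2(\R)$. A dot denotes a derivative at $t=0$.

The \emph{cocycle} of a smooth path of representations $\rho_t$ into $\mathrm{PSL}_2(\C)$ is $c(\gamma)=\dot\rho(\gamma)\rho_0(\gamma)^{-1}$. A $\fg$-valued function $Z$, on a space where the group acts, is \emph{$c$-automorphic} if
\[
Z(\gamma x)=\Ad_{\rho_0(\gamma)}Z(x)+c(\gamma).
\]
Adding a constant to $Z$ changes $c$ by a coboundary, and $c$ is a coboundary exactly when some constant function is $c$-automorphic. The condition is affine in $Z$, so automorphic functions can be patched by a partition of unity on the quotient.

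For a connected surface $S$ of finite type, the conjugacy classes of non-elementary representations of $\pi_1(S)$ form a manifold $\cR(S)$. Its tangent vectors are cocycles modulo coboundaries~\cite{Kap01}.

\subsection{Deformation spaces}
Given a geometrically finite structure $\sigma$, write $(M,\sigma)=\HH^3/\Gamma$ and let $\rho_\sigma$ be its holonomy. Let $C=\tC/\Gamma$ be the convex core and $C_\epsilon$ its open $\epsilon$-neighborhood. The set $C_\epsilon$ has finite volume, and is relatively compact outside the cusps. The structure is \emph{Fuchsian} if $\tC$ lies in a plane. Otherwise $\tC$ is a convex set with nonempty interior, so $\partial C$ is locally a Lipschitz graph.

The rank-one cusps define a multicurve $P\subset\partial M$, and we put $\Sigma=\partial M-P$. The structures with a given $P$ form a \emph{stratum} $\GF(M;P)$.

\begin{theorem}[Ahlfors, Bers, Kra, Marden, Maskit; see~\cite{Mar74,MT98,Kap01}]\label{thm:AB}
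The conformal boundary identifies a nonempty stratum $\GF(M;P)$ with the Teichm\"uller space $\cT(\Sigma)$. Locally on this manifold, the holonomies can be chosen to vary smoothly, and they have the same parabolic elements. The cocycle of a nonzero tangent vector is not a coboundary.
\end{theorem}

We always give a stratum this manifold structure. The non-Fuchsian part $\GF^{\nf}(M;P)$ is open in it.

\subsection{Bending lamination}
For $\sigma\in\GF^{\nf}(M;P)$, the surface $\partial C$ is marked by $\Sigma$. It has an induced metric $\mm(\sigma)\in\cT(\Sigma)$ and a compactly supported bending lamination $\bb_P(\sigma)\in\ML(\Sigma)$, whose closed leaves have weight less than $\pi$~\cite{EM87}. By definition, $\bb(\sigma)=\bb_P(\sigma)+\pi P$. Recall that $\ML(\Sigma)$ is a topological manifold with the dimension of $\cT(\Sigma)$, in which rational laminations are dense.

\begin{theorem}[Keen--Series~\cite{KS95}, Bonahon~{\cite[Theorems 1 and 2]{Bon98}}]\label{thm:C1}
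On $\GF^{\nf}(M;P)$, the map $\bb_P$ is continuous and the map $\mm$ is $C^1$.
\end{theorem}

As a set, $\BL(M)$ consists of those $\lambda\in\ML(\partial M)$ such that closed leaves have weight at most $\pi$, the numbers $i(\partial A,\lambda)$ are bounded away from zero over essential annuli $A$, and $i(\partial D,\lambda)>2\pi$ for every essential disk $D$. It carries the tubular topology of~\cite[\S2]{Lec25}, which is Hausdorff and first-countable.

\begin{theorem}[Bonahon--Otal, Lecuire]\label{thm:BOL}
\leavevmode
\begin{enumerate}
\item A rational lamination is the bending lamination of at most one $\sigma\in\GF^{\nf}(M)$~\cite{BO04}.
\item The image of $\GF^{\nf}(M)$ under $\bb$ is $\BL(M)$~\cite{BO04,Lec06}.
\item The map $\bb\colon\GF^{\nf}(M)\to\BL(M)$ is continuous and proper~\cite{Lec08,Lec25}.
\end{enumerate}
\end{theorem}

Items (2) and (3), and hence the preprint~\cite{Lec25}, play no role in the proof of injectivity.

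\subsection{Pleated surfaces}\label{sec:pleated}
We recall the bending construction of Epstein and Marden~\cite{EM87}. Let $S=\HH^2/\Gamma_S$ be a connected hyperbolic surface of finite area, and let $\lambda\in\ML(S)$. The preimage $\cL\subset\HH^2$ of the support of $\lambda$ has zero area.

By Ahlfors--Bers theory~\cite{Ahl66}, a chart $t\in\R^d$ of $\cT(S)$ centered at the given metric is realized by quasi-conformal maps $\xi_t$ of the sphere, with $\xi_0=\mathrm{id}$. They preserve $\HH^2$ and define Fuchsian representations $r_t(\gamma)=\xi_t\gamma\xi_t^{-1}$. Both $\xi_t$ and $r_t$ extend holomorphically to small $t\in\C^d$. In any real direction, $\dot\xi$ restricts to a vector field on $\partial\HH^2$ which is H\"older of every exponent less than $1$.

For an oriented geodesic $\ell\subset\HH^2$ with endpoints $\ell^\pm$, let $T_t(\ell)\in\fg$ generate the unit speed translation from $\xi_t(\ell^-)$ to $\xi_t(\ell^+)$. Then $iT_t(\ell)$ generates the rotation about the same axis. Given $x,y\notin\cL$, orient the leaves crossing $[x,y]$ to the left and let $a$ be their total mass. Let $\ell(u)$ be the leaf at which the mass counted from $x$ reaches $u$. The \emph{bending cocycle} is $B_t(x,y)=Y_t(0)^{-1}Y_t(a)$, where $Y_t$ is any solution in $\mathrm{SL}_2(\C)$ of
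\begin{equation}\label{eq:ode}
Y_t'(u)=Y_t(u)\,iT_t(\ell(u)).
\end{equation}
It satisfies $B_t(x,y)B_t(y,z)=B_t(x,z)$. Fix $o\notin\cL$ and write $B_t(x)=B_t(o,x)$. Then $h_t(\gamma)=B_t(\gamma o)r_t(\gamma)$ is a representation into $\mathrm{PSL}_2(\C)$, and
\begin{equation}\label{eq:equiv}
B_t(\gamma x)=h_t(\gamma)B_t(x)r_t(\gamma)^{-1}.
\end{equation}
For real $t$, the class of $h_t$ is the holonomy $\hol(t,\lambda)$ of the pleated surface with metric $t$ and bending lamination $\lambda$. At $t=0$, the pleated map is $p(x)=B_0(x)x$.

If $S$ is a component of $\partial C$, then $\rho_\sigma(\pi_1(S))$ is non-elementary and
\begin{equation}\label{eq:hol}
[\rho_\sigma|_{\pi_1(S)}]=\hol\bigl(\mm(\sigma)|_S,\bb_P(\sigma)|_S\bigr).
\end{equation}
After a conjugation, $p$ is the universal covering of a component of $\partial\tC$. It is a local isometry for the path metric, hence locally bilipschitz.

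\begin{lemma}\label{lem:hol}
If $\lambda_n\to\lambda$ and $h_0$ is non-elementary, then $\hol(\cdot,\lambda_n)\to\hol(\cdot,\lambda)$ in the $C^1$ topology near $t=0$.
\end{lemma}
\begin{proof}
Choose $o$ outside all the lifted supports. Picard iteration of~\eqref{eq:ode} gives
\[
B_t(\gamma o)=\sum_{k\geq0}\frac{i^k}{k!}\int T_t(\ell_1)\cdots T_t(\ell_k)\,d\lambda(\ell_1)\cdots d\lambda(\ell_k),
\]
where the $\ell_j$ range over the geodesics crossing $[o,\gamma o]$, and the factors are rearranged in the order of crossing. The integrand is continuous at every tuple of leaves of $\lambda$. It is bounded by $K^k$, with $K$ uniform for small $t\in\C^d$. So the holomorphic functions $t\mapsto h_t(\gamma)$ associated with $\lambda_n$ converge boundedly to the one associated with $\lambda$. By Cauchy's formula, their derivatives converge locally uniformly.
\end{proof}

\subsection{Vector fields and convex domains}
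A \emph{domain} is a closed region $N\subset M$ with locally Lipschitz boundary. Suppose that a vector field on $N$ is locally $H^1$ up to the boundary. By Green's formula, its trace is tangent to $\partial N$ exactly when its extension by zero has divergence in $L^2_{\mathrm{loc}}$. Likewise, its trace is normal exactly when that extension has curl in $L^2_{\mathrm{loc}}$.

\begin{theorem}[Friedrichs, Gaffney; see~\cite{Fri55,Mit01}]\label{thm:Friedrichs}
Let $N$ be a domain with smooth boundary, and let $V$ be a vector field with $V$, $\dv V$ and $\curl V$ in $L^2(\Int N)$. If the extension of $V$ by zero has its divergence or its curl in $L^2$, then $V$ is locally $H^1$ up to the boundary.
\end{theorem}

This is usually stated for compact $N$. The general case follows on multiplying $V$ by a cutoff function.

We call a smooth domain \emph{convex} if $\II(X,Y)=\ip{\nabla_Xn,Y}$ is positive semi-definite, where $n$ is the outward unit normal.

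\begin{lemma}\label{lem:smooth}
For every $\epsilon>0$, there is a smooth convex domain $N$ with $C\subset N\subset C_\epsilon$.
\end{lemma}
\begin{proof}
On $M-C$, the function $\psi=\sinh d(\cdot,C)$ is locally a supremum of hyperbolic sines of distances to support planes. Each of these has Hessian equal to its value times the metric, so $\psi$ is strictly convex in the sense of Greene and Wu. By their theorem~\cite{GW76}, such a function is a uniform limit of smooth strictly convex functions. Take one of these, $\psi'$, with $|\psi'-\psi|<\delta$, and a regular value $a\in(2\delta,3\delta)$. For small $\delta$, the domain $N=C\cup\{\psi'\leq a\}$ works.
\end{proof}

Since $M$ is complete, there are functions $\chi\in C_c^\infty(M;[0,1])$ tending pointwise to $1$ with $\sup|d\chi|\to0$. We refer to this limit as \emph{letting $\chi\to1$}.

\section{A vanishing theorem on the convex core}\label{sec:vanishing}
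In this section we fix $\sigma\in\GF^{\nf}(M)$ and prove Theorem~\ref{thmB}.

\subsection{The bundle of Killing fields}
Let $E=(\HH^3\times\fg)/\Gamma$, with its flat connection $D$. If $U$ is a Killing field and $W=-\frac12\curl U$, then $\nabla_XU=X\times W$ and $\nabla_XW=-X\times U$. Sending $U$ to the value of $U+iW$ therefore identifies the real bundle $E$ with $TM\otimes\C$, in such a way that
\[
D_Xs=\nabla_Xs+iX\times s.
\]
We extend $\ip{\cdot,\cdot}$ and $\times$ complex-bilinearly. The form $\ip{\cdot,\cdot}$ is then $D$-parallel. Norms are Hermitian.

Call $U+iW\in E_x$ \emph{adapted} to a plane $\Pi\subset T_xM$ if $U\in\Pi$ and $W\perp\Pi$. A Killing field that preserves the geodesic plane tangent to $\Pi$ is adapted to $\Pi$. On the boundary of a domain, ``adapted'' refers to the tangent plane, almost everywhere.

An $E$-valued 1-form $\alpha$ is a complex endomorphism of the tangent space. With $(e_j)$ a positive orthonormal frame, put
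\[
\sk\alpha=\sum_je_j\times\alpha(e_j),\qquad q(\alpha,\beta)=\re\bigl(\tr(\alpha\bar\beta)-\tr\alpha\,\tr\bar\beta\bigr).
\]
The components of $\sk\alpha$ are the differences $\alpha_{jk}-\alpha_{kj}$ of matrix entries. The real bilinear form $q$ is symmetric, and
\begin{gather}
q(\alpha,\alpha)=|\alpha|^2-|\sk\alpha|^2-|\tr\alpha|^2,\label{eq:q}\\
\sk Ds=\curl s-2is,\qquad \tr Ds=\dv s.\label{eq:Ds}
\end{gather}
Let $\theta$ be the 1-form $\theta(X)=X$, and write $(\theta\times\beta)(X,Y)=X\times\beta(Y)-Y\times\beta(X)$. Expanding in the frame gives
\begin{equation}\label{eq:alg}
\ip{\theta\wedge\beta}=-\iota_{\sk\beta}\vol,\qquad
\ip{\alpha\wedge(\theta\times\beta)}=\bigl(\tr\alpha\,\tr\beta-\tr(\alpha\beta)\bigr)\vol.
\end{equation}
To a 1-form $\beta$ and a section $s$ we attach three real 2-forms:
\[
\Phi_1=\ip{\theta\wedge\im\beta},\qquad\Phi_2=\ip{\re\beta\wedge\im\beta},\qquad\Phi_3=\re\ip{s,\theta\times\bar\beta}.
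\]

\begin{lemma}\label{lem:identities}
If $s$ and $\beta$ are smooth and $D\beta=0$, then
\[
\dv\sk\beta=-2i\tr\beta,\qquad d\Phi_2=-q(\beta,\beta)\vol,\qquad d\Phi_3=-q(Ds,\beta)\vol.
\]
\end{lemma}
\begin{proof}
Since $\nabla$ is torsion-free, $D\theta=i\theta\times\theta$. By~\eqref{eq:alg}, $d\ip{\theta\wedge\beta}=2i\tr\beta\,\vol$, which is the first identity.

Conjugating $d^\nabla\beta=-i\theta\times\beta$ gives $D\bar\beta=2i\theta\times\bar\beta$. Hence
\[
d\ip{\beta\wedge\bar\beta}=-2i\ip{\beta\wedge(\theta\times\bar\beta)}=2i\,q(\beta,\beta)\vol.
\]
This is the second identity, because $\ip{\beta\wedge\bar\beta}=-2i\Phi_2$. Finally, $\theta\times\bar\beta$ is $D$-exact, hence $D$-closed. So $d\ip{s,\theta\times\bar\beta}=\ip{Ds\wedge(\theta\times\bar\beta)}$, and~\eqref{eq:alg} gives the third identity.
\end{proof}

Let $(e_1,e_2,n)$ be a positive orthonormal frame, and let $s=U+iwn$ be adapted to $\Pi=n^\perp$. Then
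\begin{equation}\label{eq:Phi3}
\Phi_3(e_1,e_2)=-\ip{\re\beta(U),n}+w\sum_{j=1,2}\ip{\im\beta(e_j),e_j}.
\end{equation}
From this formula and the definitions of $\Phi_1$ and $\Phi_2$, we see that
\begin{equation}\label{eq:vanish}
\text{if $s$ and $\beta(\Pi)$ are adapted to $\Pi$, then $\Phi_1$, $\Phi_2$ and $\Phi_3$ vanish on $\Pi$.}
\end{equation}

The next lemma is where convexity gives a sign.

\begin{lemma}\label{lem:sign}
Let $N$ be a smooth convex domain, and let $s\in H^1(N;E)$ have compact support and adapted trace. Then $\int_Nq(Ds,Ds)\leq0$.
\end{lemma}
\begin{proof}
The adapted vectors form a smooth subbundle of $E|_{\partial N}$, so by density we may assume that $s$ is smooth. Write $s=U+iW$, with $W=wn$ on $\partial N$. We have $\re D_Xs=\nabla_XU-X\times W$ and $\im D_Xs=\nabla_XW+X\times U$. Apply Lemma~\ref{lem:identities}, Stokes' theorem and~\eqref{eq:Phi3} to $\beta=Ds$. This gives
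\[
\int_Nq(Ds,Ds)=-\int_{\partial N}\Phi_3=-\int_{\partial N}\bigl(\II(U,U)+w^2\tr\II\bigr)\leq0.\qedhere
\]
\end{proof}

\subsection{Normalization}

\begin{proposition}\label{prop:gauge}
Let $f=f_1+if_2$ be a section of $E$ over $C_1$, with $f$ and $\dv f$ in $L^2(C_1)$ and $f_2=0$ outside $C$. There is a section $s\in H^1(C;E)$ with adapted trace such that, on $C$,
\[
\sk Ds=f,\qquad\tr Ds=\tfrac i2\dv f,\qquad\int_Cq(Ds,Ds)\leq0.
\]
\end{proposition}
\begin{proof}
We first solve the equations on a smooth convex domain $N$ with $C\subset N\subset C_{1/2}$. Complete the space of smooth real vector fields $\varphi$ with compact support in $\Int N$ for the norm $(\|\curl\varphi\|^2+4\|\varphi\|^2)^{1/2}$. The Riesz representation theorem gives an element $W$ of the completion, of norm at most $\|f\|$, such that
\[
\int_N\ip{\curl W,\curl\varphi}+4\ip{W,\varphi}=\int_N\ip{f_2,\curl\varphi}+2\ip{f_1,\varphi}\qquad\text{for all }\varphi.
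\]
Extend $W$ by zero, and put $U=\frac12(\curl W-f_2)$ and $s=U+iW$. Then $s$ vanishes outside $N$, we have $\|s\|\leq2\|f\|$, and
\begin{equation}\label{eq:weak}
\curl W=2U+f_2,\qquad\dv U=-\tfrac12\dv f_2\qquad\text{on all of }C_1.
\end{equation}
The equation defining $W$ says that $\curl U+2W=f_1$ in $\Int N$. So $\curl s-2is=f$ there, and taking the divergence gives $\dv s=\frac i2\dv f$. By~\eqref{eq:Ds}, these are the two required equations.

By~\eqref{eq:weak} and Theorem~\ref{thm:Friedrichs}, $s$ is locally $H^1$ up to $\partial N$ and its trace is adapted. Apply Lemma~\ref{lem:sign} to $\chi s$, use~\eqref{eq:q}, and let $\chi\to1$. Since $d\chi\otimes s\to0$ in $L^2$, we obtain
\begin{equation}\label{eq:bound}
\int_N|Ds|^2\leq\int_N|f|^2+\tfrac14|\dv f|^2.
\end{equation}

Now take domains $N_k\subset C_{1/k}$ from Lemma~\ref{lem:smooth}, with solutions $s_k$. A subsequence converges weakly, in $L^2(C_1)$ and in $H^1(C)$, to a section $s$. The two equations pass to the limit. The limit vanishes outside $C$ and satisfies~\eqref{eq:weak}, so its trace on $\partial C$ is adapted. By weak lower semicontinuity, \eqref{eq:bound} holds with $C$ in place of $N$. By~\eqref{eq:q}, this is the required inequality.
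\end{proof}

\subsection{Extension to the interior}
Let $c$ and $Z$ be as in Theorem~\ref{thmB}. The differential of a $c$-automorphic function is equivariant, so it descends to a $D$-closed $E$-valued 1-form.

\begin{lemma}\label{lem:extension}
The function $Z$ has a $c$-automorphic extension to $\HH^3$ whose differential $\beta$ lies in $L^2(C_1)$. Moreover, $\beta$ is the limit in $L^2_{\mathrm{loc}}(M)$ of smooth closed forms $\beta_k$ whose pullbacks to $\partial C$ converge in $L^2_{\mathrm{loc}}(\partial C)$ to $d(Z|_{\partial\tC})$.
\end{lemma}
\begin{proof}
We start with a cusp, placed at infinity in the upper half-space $\{x_3>0\}$. Let $\fn\cong\R^2$ be the algebra of horizontal translations. On a small horoball we take an extension of the form $K+A(x_1,x_2)$, with $K\in\fg$ and $A\colon\R^2\to\fn$ linear, as follows.
\begin{itemize}
\item In rank two, the horoball lies in the interior of $\tC$. The cusp group stays parabolic, so $\rho_t(\gamma)=g_t\tau_{w_t(\gamma)}g_t^{-1}$, where $g_t$ is a smooth path with $g_0=1$ and $\tau_w$ is the translation by $w$. Take $K=\dot g$, and define $A$ by $A(w_0(\gamma))=\dot w(\gamma)$.
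\item In rank one, let the generator $\gamma$ translate along the $x_1$-axis. The set $\tC$ meets the horoball in a slab, say $0\leq x_2\leq a$, and $a>0$ because $\sigma$ is not Fuchsian. On the two walls, $Z$ takes constant values $K$ and $K'$. Both are fixed by the affine map $\Ad_\gamma+c(\gamma)$. So $K'-K$ is fixed by $\Ad_\gamma$ and lies in $\fn$. Take $A=(x_2/a)(K'-K)$.
\end{itemize}
In both cases the differential is invariant under horizontal translations and dilations, so it has constant norm. It is therefore square-integrable on the part of $C_1$ in the cusp.

Cover the remaining compact part of $\partial C$ by finitely many smooth charts in which $\partial C$ is a Lipschitz graph. In each chart, extend $Z$ to be constant on vertical lines. Away from $\partial C$, use any smooth automorphic function. Patch these functions by a partition of unity that leaves the formulas above unchanged deep in the cusps. To obtain $\beta_k$, mollify in the two horizontal variables of each chart before patching.
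\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\beta$ be given by Lemma~\ref{lem:extension}. By approximation, $\dv\sk\beta=-2i\tr\beta$ as distributions. Let $\chi\in C_c^\infty(M)$, and let $s\in H^1(C;E)$ have adapted trace. Apply Stokes' theorem on the Lipschitz domain $C$ to $\beta_k$ and to smooth approximations of $s$. In the limit,
\begin{equation}\label{eq:stokes}
\int_C\bigl(d\chi\wedge\Phi_j+\chi\,d\Phi_j\bigr)=\int_{\partial C}\chi\,\Phi_j=0\qquad(j=1,2,3),
\end{equation}
with $d\Phi_j$ given by Lemma~\ref{lem:identities}. The limit is legitimate because every integrand is a product of two factors that converge in $L^2$, on $C$ or on $\partial C$. The boundary integrals vanish by~\eqref{eq:vanish}, since condition (2) says that $d(Z|_{\partial\tC})$ has adapted values.

For $j=1$, equations~\eqref{eq:stokes} and~\eqref{eq:alg} say that $\mathbf 1_C\im\sk\beta$ has divergence $\mathbf 1_C\dv\im\sk\beta$, which is in $L^2$. So Proposition~\ref{prop:gauge} applies to
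\[
f=\re\sk\beta+i\,\mathbf 1_C\im\sk\beta.
\]
Let $s$ be the resulting section. On $C$ we have $\sk(\beta-Ds)=0$ and $\tr(\beta-Ds)=0$.

For $j=2,3$, the form $\Phi_j$ is integrable on $C$. Letting $\chi\to1$ in~\eqref{eq:stokes} gives $\int_Cq(\beta,\beta)=\int_Cq(Ds,\beta)=0$. Therefore, by~\eqref{eq:q},
\[
\int_C|\beta-Ds|^2=\int_Cq(\beta-Ds,\beta-Ds)=\int_Cq(Ds,Ds)\leq0.
\]
View $s$ as an equivariant $\fg$-valued function. Then $Z-s$ is $c$-automorphic and has zero differential on $\Int\tC$, which is nonempty and connected. So it is constant, and $c$ is a coboundary.
\end{proof}

\section{Deformations with fixed bending lamination}\label{sec:fixed}
We return to the notation of Section~\ref{sec:pleated}. We keep $\lambda$ fixed and restrict $t$ to a real line through the origin. Let $c_r$ and $c_h$ be the cocycles of $r_t$ and $h_t$, and write $B=B_0$ and $T=T_0$.

\begin{proposition}\label{prop:Z}
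There is a $c_h$-automorphic function $Z\in H^1_{\mathrm{loc}}(\HH^2;\fg)$, locally constant over a neighborhood of the cusps of $S$, such that $d_xZ$ takes values in $\Ad_{B(x)}\fh$ for almost every $x$.
\end{proposition}

We first describe how the leaves move before any bending takes place.

\begin{lemma}\label{lem:zeta}
There is a continuous $c_r$-automorphic function $\zeta\in H^1_{\mathrm{loc}}(\HH^2;\fh)$, locally constant over a neighborhood of the cusps of $S$, such that
\begin{equation}\label{eq:leaf}
\dot T(\ell)=[\zeta(x),T(\ell)]\qquad\text{for every leaf $\ell$ of $\cL$ and every $x\in\ell$.}
\end{equation}
\end{lemma}
\begin{proof}
Condition~\eqref{eq:leaf} is affine in $\zeta(x)$. It is compatible with automorphy, because $T_t(\gamma\ell)=\Ad_{r_t(\gamma)}T_t(\ell)$. So it suffices to construct $\zeta$ locally and to use a partition of unity on $S$.

A small horodisk fixed by a parabolic $\gamma$ misses $\cL$. We can write $r_t(\gamma)=g_t\gamma g_t^{-1}$ for a smooth path $g_t$ in $\mathrm{PSL}_2(\R)$ with $g_0=1$, and we take $\zeta=\dot g$ on the horodisk. On a small disk that misses $\cL$, any constant will do.

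Now consider a small disk centered on $\cL$. Choose $z_0\in\partial\HH^2$ away from the endpoints of the leaves that meet the disk. For $x$ on such a leaf $\ell$, let $F(x)\in\fh$ be the field that agrees with $\dot\xi$ at $\ell^\pm$ and vanishes at $z_0$. Then $\exp(tF(x))$ and $\xi_t$ move $\ell^\pm$ in the same way to first order, so $F$ satisfies~\eqref{eq:leaf}. Since leaves are disjoint, their endpoints are locally Lipschitz functions of $x\in\cL$~\cite{CEG87}. Hence $F$ is $\frac34$-H\"older.

It remains to extend $F$ from $\cL$ to a continuous $H^1$ function on the disk, which we do in the manner of Whitney. The support of $\lambda$ lies in a lamination whose complement is a finite union of ideal triangles, of full area. In an ideal triangle, the $\epsilon$-neighborhood of the sides has area $O(\epsilon\log\frac1\epsilon)$. So the same bound holds for the $\epsilon$-neighborhood of $\cL$ in the disk.

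Extend $F$ to a $\frac34$-H\"older function on the plane of a chart, and let $F_k$ be its mollification at scale $2^{-k}$. Put
\[
\zeta=F_1+\sum_{k\geq1}\chi_k\,(F_{k+1}-F_k),\qquad\chi_k=\max\bigl(0,1-2^kd(\cdot,\cL)\bigr).
\]
The $k$-th term is $O(2^{-3k/4})$, its gradient is $O(2^{k/4})$, and its support has area $O(k2^{-k})$. Its $H^1$ norm is thus $O(\sqrt k\,2^{-k/4})$. The series converges uniformly and in $H^1$, and on $\cL$ it telescopes to $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
On $\HH^2-\cL$, define
\[
Z=\dot BB^{-1}+\Ad_B\zeta.
\]
This function is bounded on bounded sets, and locally constant near the cusps. Differentiating~\eqref{eq:equiv} gives
\[
(\dot BB^{-1})(\gamma x)=c_h(\gamma)+\Ad_{h_0(\gamma)}(\dot BB^{-1})(x)-\Ad_{B(\gamma x)}c_r(\gamma).
\]
On the other hand, $(\Ad_B\zeta)(\gamma x)=\Ad_{h_0(\gamma)}(\Ad_B\zeta)(x)+\Ad_{B(\gamma x)}c_r(\gamma)$. So $Z$ is $c_h$-automorphic. It remains to show that, as distributions,
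\begin{equation}\label{eq:dZ}
dZ=\Ad_B\,d\zeta.
\end{equation}

Let $x,y\notin\cL$ be such that $[x,y]$ meets $\cL$ in a null set and $\zeta$ is absolutely continuous on $[x,y]$. Let $Y_t$ solve~\eqref{eq:ode} with $Y_t(0)=B_t(x)$, so that $Y_t(a)=B_t(y)$. Write $Y=Y_0$, and let $x(u)$ be the point where $\ell(u)$ crosses $[x,y]$. By~\eqref{eq:ode} and~\eqref{eq:leaf},
\[
(\dot YY^{-1})'=\Ad_Y\bigl(i\dot T(\ell(u))\bigr)=-\Ad_Y\bigl[iT(\ell(u)),\zeta(x(u))\bigr]=-(\Ad_Y)'\,\zeta(x(u)).
\]
The function $\Ad_B$ has bounded variation on $[x,y]$, and its derivative is the image of the measure $(\Ad_Y)'du$ under $u\mapsto x(u)$. Integrating in $u$, and then by parts, we find
\[
\bigl[\dot BB^{-1}\bigr]_x^y=-\int_{[x,y]}d(\Ad_B)\,\zeta=-\bigl[\Ad_B\zeta\bigr]_x^y+\int_{[x,y]}\Ad_B\,d\zeta.
\]
That is, $Z(y)-Z(x)=\int_{[x,y]}\Ad_B\,d\zeta$. Since $\zeta$ is continuous and locally $H^1$, this applies on almost every line parallel to a coordinate axis in the Klein model. This proves~\eqref{eq:dZ}.
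\end{proof}

\section{Injectivity of the bending map}\label{sec:injectivity}

\begin{proposition}\label{prop:local}
The map $\bb_P\colon\GF^{\nf}(M;P)\to\ML(\Sigma)$ is locally injective.
\end{proposition}
\begin{proof}
Suppose not. Then there are structures $\sigma_n\neq\sigma_n'$, both converging to some $\sigma\in\GF^{\nf}(M;P)$, with $\bb_P(\sigma_n)=\bb_P(\sigma_n')=\lambda_n$. By Theorem~\ref{thm:C1}, $\lambda_n$ tends to $\lambda=\bb_P(\sigma)$. Work in a chart around $\sigma$. After passing to a subsequence, the unit vectors $v_n=(\sigma_n'-\sigma_n)/|\sigma_n'-\sigma_n|$ converge to a tangent vector $v\neq0$. Let $c$ be its cocycle.

Fix a component $S$ of $\Sigma$. For $\tau$ near $\sigma$, consider the following points of $\cR(S)$:
\[
R(\tau)=[\rho_\tau|_{\pi_1(S)}],\qquad G_n(\tau)=\hol(\mm(\tau)|_S,\lambda_n|_S),\qquad G(\tau)=\hol(\mm(\tau)|_S,\lambda|_S).
\]
By Theorem~\ref{thm:C1} and Lemma~\ref{lem:hol}, these maps are $C^1$ and $G_n\to G$ in the $C^1$ topology. By~\eqref{eq:hol}, $R$ and $G_n$ agree at $\sigma_n$ and at $\sigma_n'$. So, in a chart of $\cR(S)$,
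\[
0=\int_0^1d(R-G_n)_{\sigma_n+u(\sigma_n'-\sigma_n)}(v_n)\,du\longrightarrow d(R-G)_\sigma(v).
\]
Thus, on $\pi_1(S)$, the cocycle $c$ is cohomologous to the cocycle $c_h$ obtained by fixing $\lambda|_S$ and moving the metric in the direction $d\mm(v)|_S$.

Take the function $Z$ of Proposition~\ref{prop:Z}, and add a constant to make it automorphic for $c$. It is then invariant under the kernel of $\pi_1(S)\to\Gamma$. So it descends through $p$ to a component of $\partial\tC$, and extends by automorphy to the translates of that component. For $x\notin\cL$, the support plane at $p(x)$ is $B(x)\HH^2$, which is preserved by $\Ad_{B(x)}\fh$.

Doing this for every $S$ gives a function satisfying the hypotheses of Theorem~\ref{thmB}. Hence $c$ is a coboundary, which contradicts Theorem~\ref{thm:AB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that $\bb(\sigma)=\bb(\sigma')$ with $\sigma\neq\sigma'$. The closed leaves of weight $\pi$ determine $P$, so both structures lie in the same $\GF^{\nf}(M;P)$. Choose disjoint open neighborhoods $O$ and $O'$ of them in this manifold.

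The map $\bb_P$ is continuous and locally injective, between manifolds of equal dimension. By invariance of domain, it is open. So $\bb_P(O)\cap\bb_P(O')$ is a nonempty open subset of $\ML(\Sigma)$, and it contains a rational lamination $\mu$. The rational lamination $\mu+\pi P$ is then realized both in $O$ and in $O'$, contradicting Theorem~\ref{thm:BOL}(1). Therefore $\bb$ is injective.

By Theorem~\ref{thm:BOL}(2) and (3), $\bb$ is now a continuous proper bijection onto $\BL(M)$. Let $\lambda_n\to\lambda$ in $\BL(M)$. The set formed by this sequence and its limit is compact and Hausdorff, and its preimage is compact. So $\bb$ restricts to a homeomorphism between the two, and $\bb^{-1}(\lambda_n)\to\bb^{-1}(\lambda)$. As $\BL(M)$ is first-countable, $\bb^{-1}$ is continuous.
\end{proof}

The proof also shows that each $\bb_P$ is an open embedding. For $P=\emptyset$, this is the minimally parabolic case \cite[Theorem A]{Dul26}, which includes the convex co-compact case~\cite{DS24}. For the interior of $F\times[0,1]$, with $F$ a compact surface and $P=\partial F\times\{\frac12\}$, it is the quasi-Fuchsian case \cite[Corollary C]{Dul26}.

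\end{document}
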